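\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\real}{Re}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\hk}{\mathbin{\lrcorner}}

\begin{document}

\title{Smith submersions over a base of dimension at least three\\ have no critical points}
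\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iliashenko and Karigiannis showed that a Smith submersion $u\colon (M^n,h)\to(L^k,g)$ has calibrated fibres away from its critical set, and asked how large that set can be. We prove that it is empty when $k\geq3$ and $u$ is nonconstant. This holds for any calibration, closed or not, and for every continuous $W^{1,k}$ solution, which is therefore smooth. More precisely, $|du|$ satisfies a Harnack inequality, which we deduce from a Liouville theorem with no growth hypothesis. The same results hold for $p$-harmonic morphisms whenever $p\neq2$ and $k\geq2$.

We also show that a nonconstant weakly horizontally conformal map with $k\geq 2$ has finite order at every point; we bound the singular set of discontinuous solutions for which $u^*\vol_L$ is closed; and we deduce that the special Lagrangian, coassociative, and Cayley fibrations sought on compact manifolds of full holonomy are never Smith submersions when $k\geq 3$.
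\end{abstract}

\tableofcontents

\section{Introduction}

A basic question about any first order geometric PDE for maps is where the differential of a nonconstant solution can vanish. Three classical cases are:
\begin{enumerate}[(i)]\setlength\itemsep{-1mm}
\item a holomorphic function [the critical set has real codimension at least two]
\item a $J$-holomorphic curve [the critical set is discrete]
\item a weakly conformal map between manifolds of equal dimension $k\geq3$ [the critical set is empty]
\end{enumerate}
Iliashenko--Karigiannis~\cite{IK} introduced an equation that includes (i) and the orientation-preserving maps in (iii). Given a calibration $\alpha\in\Omega^{n-k}(M)$, they call $u\colon(M^n,h)\to(L^k,g)$ a \emph{Smith submersion} if
\begin{equation}\label{eq:Smith}
\alpha\wedge u^*\vol_L=\lambda^k\vol_M,\qquad\text{where }\lambda=\tfrac1{\sqrt k}|du|.
\end{equation}
Their main results~\cite[Theorems 4.9 and 4.20]{IK} say that a smooth solution is $k$-harmonic if $d\alpha=0$, and that on the open set $M^0=\{du\neq0\}$ it is a horizontally conformal submersion with $\alpha$-calibrated fibres. Any singular fibre must meet the critical set $M\setminus M^0$. With mirror symmetry in mind, they ask for the size of this set~\cite[Section 5.3]{IK}. They also ask for an analytic theory of the equation~\cite[Section 5.1]{IK}.

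In this paper we show that for $k\geq3$ the equation behaves like (iii), whatever the dimension of the fibres.
\begin{itemize}
\item \emph{The critical set.} If $k\geq3$, every continuous $W^{1,k}_\loc$ solution of~\eqref{eq:Smith} is smooth, and is either constant or has $M^0=M$. In place of continuity it is enough that $u$ locally take values in a compact proper subset of $L$. (Theorem~\ref{thm:main}.)
\item \emph{A Harnack inequality.} If $k\geq 3$ and $K\subseteq M$, $N\subsetneq L$ are compact, then $\max_K|du|\leq C\min_K|du|$ for all solutions with values in $N$, with $C$ independent of the solution. (Theorem~\ref{thm:Harnack}.)
\item \emph{A Liouville theorem.} If $k\geq3$ and $d\alpha=0$, every Smith submersion $\R^n\to\R^k$ is affine. (Theorem~\ref{thm:Liouville}.)
\item \emph{Discontinuous solutions.} If $k\geq 3$ and $L$ is compact, a nonconstant $W^{1,k}_\loc$ solution with $d(u^*\vol_L)=0$ is a smooth submersion outside a closed set of Hausdorff dimension at most $n-k-2$. This bound is attained for every even $k$. (Theorem~\ref{thm:partial}.)
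\end{itemize}
The first three statements fail for $k\leq2$, and the first two fail without the restriction on the image. We prove all three in a form that also covers $p$-harmonic morphisms for $k\geq2$ and every $p\in(1,\infty)\setminus\{2\}$.

The closest earlier results concern the companion class of Smith \emph{immersions} $L^k\to M^n$, $k\geq3$, whose analysis was developed by Cheng--Karigiannis--Madnick~\cite{CKM}. Ikonen~\cite{Ikonen}, in Euclidean space, and Iliashenko~\cite{Il}, in general, recently proved that their critical points are isolated. Smooth ones have no critical points~\cite{Il}, but $C^1$ ones can have them~\cite{Ikonen}. Thus submersions turn out to be more rigid than immersions. Our method differs from those of both papers.

For smooth weakly horizontally conformal maps, Fuglede~\cite{Fu} excluded critical points in the horizontally homothetic case. In general, a critical point \emph{of finite order} can be studied through the leading Taylor polynomial, which is harmonic by a theorem of Ababou--Baird--Brossard~\cite{ABB}. See Baird--Wood~\cite[Sections 4.4 and 5.7]{BW}, and Ou--Wei~\cite{OW} for polynomial $p$-harmonic morphisms. There are two obstacles to using this here. The $k$-harmonic map equation degenerates at critical points, so standard unique continuation does not give finite order. Also, weak solutions are a priori only $C^{1,\gamma}$, so there need be no Taylor polynomial. We overcome the first with a three spheres theorem that uses horizontal conformality alone (Theorem~\ref{thm:three}), and the second with a local substitute for the theorem of~\cite{ABB} (Proposition~\ref{prop:rigid}). The rescalings we use are modelled on the Wiman--Valiron method and on Zalcman's lemma. The slicing argument for discontinuous solutions follows Caniato's work~\cite{Ca} on pseudoholomorphic maps.

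The final section contains examples, the consequences for compact manifolds with special holonomy, and some questions that we leave open.

\subsubsection*{Conventions and notation.}
The manifolds $(M^n,h)$ and $(L^k,g)$ are smooth, connected, and without boundary, and $n\geq k\geq2$ unless stated otherwise. They are oriented whenever a calibration is present. As in~\cite{IK}, a calibration is a smooth form of comass at most one, and need not be closed. We write $\Delta_pw=\Div(|\nabla w|^{p-2}\nabla w)$, where always $1<p<\infty$, and $du^\top$ for the adjoint of $du$. Sobolev maps are defined through an embedding of $L$ in Euclidean space, are assumed to take values locally in compact subsets of $L$, and are identified when they agree almost everywhere.

\section{Preliminaries}

In this section we put the Smith equation in divergence form and reduce it to scalar equations.

\subsection{Weak Smith submersions and $p$-harmonic morphisms}

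A map $u\in W^{1,p}_\loc(M,L)$ is \emph{weakly horizontally conformal} if $du\circ du^\top=\lambda^2\,\mathrm{Id}$ almost everywhere, where $\lambda=|du|/\sqrt k$ is the \emph{dilation}. Where $du\neq0$ we call $\ker du$ \emph{vertical} and $H=(\ker du)^\perp$ \emph{horizontal}. A \emph{weak Smith submersion} is a map in $W^{1,k}_\loc(M,L)$ satisfying~\eqref{eq:Smith} almost everywhere.

\begin{defn}\label{defn:almost}
Let $\Lambda\geq0$ be a continuous function on $M$. A weakly horizontally conformal $u\in W^{1,p}_\loc(M,L)$ is an \textbf{almost $p$-harmonic morphism} with bound $\Lambda$ if there is a measurable section $T$ of $u^*TL$ with $|T|\leq\Lambda\lambda^{p-1}$ such that
\begin{equation}\label{eq:weak}
\Div\big(\lambda^{p-2}du^\top X\big)=\lambda^p(\Div X)\circ u+g(T,X)
\end{equation}
as distributions, for every smooth vector field $X$ on $L$. If $T=0$, then $u$ is a \textbf{$p$-harmonic morphism}.
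\end{defn}

Here $\lambda^{p-2}du$ is zero where $du=0$. By the product rule and horizontal conformality, \eqref{eq:weak} is the weak form of $\Div(\lambda^{p-2}du)=T$. So for smooth maps $T=0$ gives the usual $p$-harmonic morphisms~\cite{Lo}.

\begin{prop}\label{prop:Smith}
A weak Smith submersion is an almost $k$-harmonic morphism with bound $C(n)|d\alpha|$, where $T$ is defined by
\begin{equation}\label{eq:T}
g(T,X)\vol_M=(-1)^{n-k}\,d\alpha\wedge u^*(X\hk\vol_L).
\end{equation}
\end{prop}
\begin{proof}
The proof of~\cite[Theorem 4.9]{IK} is pointwise. Hence at almost every point where $du\neq0$, the differential is horizontally conformal and $\ker du$ is calibrated. Let $\beta=X\hk\vol_L$. We claim that for any $1$-form $\xi$ on $M$,
\begin{equation}\label{eq:alg}
\alpha\wedge\xi\wedge u^*\beta=\lambda^{k-2}\xi(du^\top X)\vol_M.
\end{equation}
Both sides vanish where $du=0$. Elsewhere, $\xi$ is the sum of a covector vanishing on $H$ and a pullback $u^*\xi'$. For the first kind both sides are zero, because by the first cousin principle~\cite[Lemma 2.2]{IK} the form $\alpha$ has no component with exactly one horizontal index. For the second kind both sides equal $\lambda^k\xi'(X)\vol_M$, by~\eqref{eq:Smith}.

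Since $u\in W^{1,k}_\loc$, mollification in the ambient Euclidean space gives $d(u^*\beta)=u^*d\beta=u^*((\Div X)\vol_L)$. For $\eta\in C_c^\infty(M)$, expanding $\int_Md(\alpha\wedge\eta\,u^*\beta)=0$ and using~\eqref{eq:Smith} and~\eqref{eq:alg} now gives~\eqref{eq:weak}.
\end{proof}

\subsection{First regularity results}

We use the following interior estimate for scalar equations.

\begin{thm}[DiBenedetto~\cite{DB}, Tolksdorf~\cite{To}]\label{thm:DT}
Let $B\subset\R^n$ be a ball with a smooth metric $h$. Let $w\in W^{1,p}(B)$ satisfy $|w|\leq A$, and suppose that the distribution $\Delta_pw$ is a function with $|\Delta_pw|\leq A(1+|\nabla w|)^p$. Then $w\in C^{1,\gamma}(B')$ for each ball $B'\Subset B$. The exponent $\gamma>0$ and a bound for the norm depend only on $n,p,A,B,B'$ and on $C^1$ bounds for $h$ and $h^{-1}$.
\end{thm}

\begin{prop}\label{prop:reg}
Fix $p$, $\Lambda$, and a compact set $N\subsetneq L$. The almost $p$-harmonic morphisms with bound $\Lambda$ and values in $N$ are $C^1$, and satisfy uniform $C^{1,\gamma}$ bounds on each compact subset of $M$. Those that are $p$-harmonic morphisms, or weak Smith submersions with $p=k$, are smooth on $M^0$. If $p=2$ they are smooth on $M$.
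\end{prop}
\begin{proof}
Let $f\in C^\infty(L)$ have no critical point in $N$. Then $w=f\circ u$ has $|\nabla w|=\lambda\,|\nabla f|\circ u$, which is comparable to $\lambda$. Taking $X=|\nabla f|^{p-2}\nabla f$ near $N$ in~\eqref{eq:weak} gives
\begin{equation}\label{eq:scalar}
\Delta_pw=\lambda^p(\Delta_pf)\circ u+g(T,|\nabla f|^{p-2}\nabla f),
\end{equation}
so Theorem~\ref{thm:DT} applies to $w$.

Such an $f$ exists. Indeed, choose a connected, relatively compact open set $W\supset N$. Since $N\neq L$, the open set $W\setminus N$ is nonempty. A Morse function has finitely many critical points in $W$, and a diffeomorphism supported in $W$ moves them into $W\setminus N$. If $\iota^a$ are the components of an embedding of $L$, then $f+\eps\iota^a$ also has no critical point in $N$ for small $\eps>0$. Subtracting, we get the estimates for $\iota^a\circ u$.

Now that $u$ is continuous, we can apply~\eqref{eq:scalar} to local coordinates on $L$. When $T$ is zero or given by~\eqref{eq:T}, we get $\Delta_pu^a=G^a(x,u,du)$, with $G^a$ smooth where $du\neq0$, and smooth everywhere if $p=2$. On $M^0$ each $\nabla u^a$ is nonzero, so the equations are locally uniformly elliptic there. Difference quotients and Schauder estimates give smoothness.
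\end{proof}

\section{Growth of horizontally conformal maps}

In this section we prove the Liouville theorem. For a $k$-plane $H$ in a tangent space and a unit vector $\nu\in H$, set
$$\cL_{H,\nu}w=\tr_H\nabla^2w+(k-2)\nabla^2w(\nu,\nu).$$
Since $k\geq2$, this is nonpositive at a local maximum of $w$.

\subsection{A three spheres theorem}

The results of this subsection need no equation other than horizontal conformality.

\begin{lemma}\label{lemma:chain}
Let $u$ be a horizontally conformal submersion of class $C^2$ near $x$, and let $f$ be smooth near $u(x)$ with $df\neq0$. Let $H$ be the horizontal space, and let $\nu$ and $\bar\nu$ be the unit vectors along $\nabla(f\circ u)$ and $\nabla f$. Then
$$\cL_{H,\nu}(f\circ u)=\lambda^2(\cL_{TL,\bar\nu}f)\circ u.$$
\end{lemma}
\begin{proof}
Take normal coordinates $y^a$ at $u(x)$ with $df=|df|\,dy^1$ there. At $x$, the vectors $e_a=\lambda^{-1}\nabla u^a$ are an orthonormal basis of $H$, and $e_1=\nu$. Put $t_{abc}=\nabla^2u^a(e_b,e_c)$. Differentiating $h(\nabla u^a,\nabla u^b)=\lambda^2g^{ab}(u)$ gives
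$$t_{abc}+t_{bac}=2e_c(\lambda)\delta_{ab}.$$
Hence $t_{111}=e_1(\lambda)$, while $t_{1bb}=-t_{b1b}=-t_{bb1}=-e_1(\lambda)$ for each $b\neq1$. Therefore $\cL_{H,\nu}u^1=0$ at $x$. The result follows from $\nabla^2(f\circ u)=|df|\nabla^2u^1+u^*\nabla^2f$ at $x$.
\end{proof}

\begin{thm}[Three Spheres]\label{thm:three}
Let $u\colon M\to L$ be a nonconstant weakly horizontally conformal $C^1$ map that is $C^2$ on $M^0$. For $x_0\in M$ let
$$m(r)=\max\{\dist(u(x),u(x_0)):\dist(x,x_0)\leq r\}.$$
\begin{enumerate}[(a)]
\item For small $r>0$ we have $m(r)>0$, and $\log m(r)+m(r)$ is a convex function of $\log r-r$. In particular $m(r)\geq cr^d$ for some $c,d>0$ and all small $r$. That is, $u$ has finite order at every point.
\item If $M=\R^n$ and $L=\R^k$, then $t\mapsto\log m(e^t)$ is finite and convex on $\R$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $r=\dist(x_0,\cdot)$ on $M$ and $\rho=\dist(u(x_0),\cdot)$ on $L$, and let $\chi_\pm(t)=\log t\pm At$ with $A>0$. For any $k$-plane $H$ containing $\nabla r$ we have
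\begin{equation}\label{eq:radial}
\cL_{H,\nabla r}\,\chi_\pm(r)=(k-1)\Big(\chi_\pm''(r)+\big(\tfrac1r+O(r)\big)\chi_\pm'(r)\Big)=\pm\frac{(k-1)A}r+O(1),
\end{equation}
and likewise for $\rho$. Take $A=1$. Choose $R<1/A$ so small that $r$ is smooth and $\cL_{H,\nabla r}\chi_-(r)<0$ for $0<r<R$, and that $\rho$ is smooth and $\cL_{TL,\nabla\rho}\chi_+(\rho)>0$ for $0<\rho\leq m(R)$. One $R$ works for all $x_0$ in a given compact set.

Let $0<r_1<r_2<R$, $a>0$, and $c\in\R$. We claim that if
\begin{equation}\label{eq:chord}
\chi_+(m(s))\leq a\chi_-(s)+c
\end{equation}
holds for $s=r_1$ and $s=r_2$, then it holds on $[r_1,r_2]$. Suppose not. Since $\chi_-$ is increasing on $(0,R)$, the function $\chi_+(\rho\circ u)-a\chi_-(r)-c$ then has a positive maximum over $\{r_1\leq r\leq r_2\}$ at an interior point. At that point
$$\nabla\big(\chi_+(\rho\circ u)\big)=a\chi_-'(r)\nabla r\neq0.$$
So the point lies in $M^0$, and $\nabla r$ is the horizontal vector $\nu$ of Lemma~\ref{lemma:chain} for $f=\chi_+(\rho)$. We get the contradiction
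$$0<\cL_{H,\nu}\,\chi_+(\rho\circ u)\leq a\,\cL_{H,\nu}\,\chi_-(r)<0.$$

If $m(r_1)=0<m(r_2)$, choose $c$ to give equality in~\eqref{eq:chord} at $r_2$ and let $a\to\infty$. This gives $m=0$ on $[r_1,r_2)$, contradicting continuity. So if $u$ is constant near $x_0$, it is constant on $B_R(x_0)$. The open set of points near which $u$ is constant is therefore closed, and hence empty. Thus $m>0$.

Convexity is now the claim for chords of positive slope, and follows from the monotonicity of $m$ for chords of slope zero. A supporting line gives $m(r)\geq cr^d$. This proves (a). In the Euclidean case~\eqref{eq:radial} has no error term, so the argument applies on $(0,1/A)$ for every $A>0$. Letting $A\to0$ gives (b).
\end{proof}

\begin{rmk}
Part (a) shows that the finite order hypothesis in the results of~\cite[Section 5.7]{BW} holds automatically when $k\geq 2$.
\end{rmk}

\subsection{Rigidity at a point of contact}

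For $\kappa\in[0,1]$, define functions on the unit ball of $\R^n$ by
$$b_\kappa(x)=\kappa^{-1}\log|e_1+\kappa x|\quad(\kappa>0),\qquad b_0(x)=x_1.$$
They depend continuously on $\kappa$. The function $e^{b_\kappa}$ models growth of degree $1/\kappa$, or exponential growth if $\kappa=0$. Direct differentiation shows that $b=b_\kappa$ satisfies
\begin{equation}\label{eq:b}
|\nabla b|=e^{-\kappa b},\qquad\nabla^2b=\kappa\big(|\nabla b|^2I-2\nabla b\otimes\nabla b\big).
\end{equation}
We need the following propagation theorem, which requires no bracket condition.

\begin{thm}[{Bony~\cite[Th\'eor\`eme 3.1]{Bo}}]\label{thm:Bony}
Let $X_1,\dots,X_q,Y$ be smooth vector fields on an open subset of $\R^n$, and let $w\geq0$ be smooth with $(\sum_iX_i^2+Y)w\leq0$. Then an integral curve of any $X_i$ that meets $\{w=0\}$ is contained in $\{w=0\}$.
\end{thm}

\begin{prop}\label{prop:rigid}
Let $U$ be a $p$-harmonic morphism from a neighbourhood of $0\in\R^n$ to $\R^k$. Suppose that $|U(0)|=1$ and $|U|\leq e^{b_\kappa}$ for some $\kappa\in[0,1]$. Then $(p-2)(1-\kappa)=0$.
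\end{prop}
\begin{proof}
Rotate the target so that $U(0)=(1,0,\dots,0)$. Put $b=b_\kappa$, $v=\log|U|$, and $w=b-v\geq0$. Since $w(0)=0$, we have $\nabla v(0)=\nabla b(0)\neq0$. By Proposition~\ref{prop:reg} we can shrink the domain so that $U$ is a smooth submersion without zeros. Let $\Sigma=\{w=0\}$.

\emph{Step 1: $\Sigma$ is invariant under horizontal flows.} Let $\cL=\cL_{H,\nu}$, with $H$ the horizontal space and $\nu=\nabla v/|\nabla v|$. Lemma~\ref{lemma:chain} with $f(y)=\log|y|$ gives $\cL v=0$. By~\eqref{eq:b},
\begin{align*}
\cL w=\cL b&=2\kappa\big((k-1)|\nabla b|^2-|\pi_H\nabla b|^2-(k-2)\langle\nabla b,\nu\rangle^2\big)\\
&\leq2\kappa(k-1)\big(|\nabla b|^2-\langle\nabla b,\nu\rangle^2\big)\leq2\kappa(k-1)|\nabla w|^2,
\end{align*}
because $\nabla b$ and $\nabla w$ have the same component orthogonal to $\nu$. Up to a first order term, $\cL$ is the sum of the squares of the vector fields $\lambda^{-1}\nabla U^a$ and $\sqrt{k-2}\,\nu$. The right side is the derivative of $w$ along the smooth vector field $2\kappa(k-1)\nabla w$. So by Theorem~\ref{thm:Bony}, the local flow of each $\nabla U^a$ preserves $\Sigma$. Consequently an identity that holds on $\Sigma$ can be differentiated in horizontal directions.

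\emph{Step 2: the Laplacian on $\Sigma$.} On $\Sigma$ we have $v=b$ and $\nabla v=\nabla b$. Since $|\nabla v|=\lambda/|U|$, equation~\eqref{eq:b} gives
\begin{equation}\label{eq:lambda}
\lambda=|U|^{1-\kappa}\quad\text{on }\Sigma.
\end{equation}
By Step 1, $\pi_H\nabla\log\lambda=(1-\kappa)\nabla v$ on $\Sigma$. Also $dU(\nabla v)=\lambda^2U/|U|^2$. So $\Div(\lambda^{p-2}dU)=0$ yields
\begin{equation}\label{eq:Lap}
\Delta U=-(p-2)\,dU(\nabla\log\lambda)=c\,|U|^{-2\kappa}U\quad\text{on }\Sigma,\qquad\text{where }c=-(p-2)(1-\kappa).
\end{equation}

\emph{Step 3: the eigenvalues of a complex Hessian.} Let $F=U^1+iU^2$, $Z=\nabla F$, and $Q=\nabla^2F$. Horizontal conformality gives $Z(F)=\sum_l(\partial_lF)^2=0$ and $Z(\bar F)=2\lambda^2$. Differentiating the first identity once and then twice, we get $QZ=0$ and $\nabla_ZQ=-Q^2$. Hence
\begin{equation}\label{eq:Riccati}
Z(\tr Q^j)=-j\tr Q^{j+1}\qquad\text{for all }j\geq1.
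\end{equation}
The set $\Sigma'=\Sigma\cap\{U^a=0\text{ for }a\geq3\}$ contains $0$. It is preserved by the flows of $\nabla U^1$ and $\nabla U^2$, since these annihilate $U^a$ for $a\geq3$. So identities on $\Sigma'$ can be differentiated by $Z$. Put $\zeta=|F|^{-2\kappa}F$. On $\Sigma'$ we have $|U|=|F|$, and~\eqref{eq:lambda} and~\eqref{eq:Lap} give
$$\tr Q=c\,\zeta,\qquad Z(\zeta)=-2\kappa\lambda^2|F|^{-2\kappa-2}F^2=-2\kappa\zeta^2.$$
By induction using~\eqref{eq:Riccati}, we get $\tr Q^{j+1}=c(2\kappa)^{j}\zeta^{j+1}$ on $\Sigma'$ for all $j\geq1$. Since $\zeta(0)=1$, the eigenvalues $\sigma_1,\dots,\sigma_n$ of $Q(0)$ satisfy
$$\sum_l\sigma_l=c,\qquad\sum_l\sigma_l^j(\sigma_l-2\kappa)=0\quad\text{for all }j\geq1.$$
By the Vandermonde determinant, every nonzero eigenvalue equals $2\kappa$.

\emph{Step 4: there is no nonzero eigenvalue.} We work at $0$. Suppose that $\kappa>0$ and $Q\xi=2\kappa\xi$ with $0\neq\xi\in\C^n$. Since $Q$ is symmetric and $QZ=0$, we have $\sum_lZ_l\xi_l=0$. So the complex symmetric matrix $P=Q-Z\otimes Z$ also has $P\xi=2\kappa\xi$. But $\log|F|\leq b$ with equality at $0$, so
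$$\real P=\nabla^2\log|F|\leq\nabla^2b\leq\kappa I.$$
Then $2\kappa|\xi|^2=\real(\bar\xi^{\,t}P\xi)=\bar\xi^{\,t}(\real P)\xi\leq\kappa|\xi|^2$, a contradiction. So all $\sigma_l$ vanish, and $c=0$.
\end{proof}

\subsection{The Liouville theorem}

\begin{thm}[Liouville Theorem]\label{thm:Liouville}
Let $k\geq2$ and $p\neq2$. Then every $p$-harmonic morphism $u\colon\R^n\to\R^k$ is affine. In particular this holds for Smith submersions with $k\geq3$ and $d\alpha=0$.
\end{thm}
\begin{proof}
Assume that $u$ is nonconstant and $u(0)=0$. By Proposition~\ref{prop:reg} and Theorem~\ref{thm:three}(b) with $x_0=0$, the function $\mu(t)=\log m(e^t)$ is convex. Since $u$ is $C^1$, we have $\mu(t)\leq t+C$ as $t\to-\infty$, so all slopes of $\mu$ are at least $1$. Thus $\theta=\mu^{-1}$ is a concave increasing bijection of $\R$. Its right derivative $\theta'$ takes values in $(0,1]$ and decreases to a limit $\kappa\in[0,1]$. We show that $\kappa=1$.

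For each integer $j\geq2$ there is $s_j\geq j$ with
$$\theta'(s_j+j)\geq(1-\tfrac1j)\,\theta'(s_j-j),$$
for otherwise $\theta'$ would decay exponentially and $\theta$ would be bounded above. Put $\kappa_j=\theta'(s_j)$, so $\kappa_j\to\kappa$. Then $\kappa_j^{-1}(\theta(s_j+s)-\theta(s_j))\to s$ locally uniformly in $s$. Passing to inverse functions,
\begin{equation}\label{eq:WV}
\mu(\theta(s_j)+\kappa_jt)-s_j\to t\quad\text{locally uniformly in }t.
\end{equation}
Let $r_j=e^{\theta(s_j)}$. Since $m$ is strictly increasing, there is a rotation $O_j$ with $|u(r_jO_je_1)|=m(r_j)=e^{s_j}$. On $\{|x|<\frac12\}$ consider the $p$-harmonic morphisms
$$U_j(x)=e^{-s_j}u\big(r_jO_j(e_1+\kappa_jx)\big).$$
They satisfy $|U_j(0)|=1$ and $\log|U_j|\leq\mu(\theta(s_j)+\kappa_jb_{\kappa_j})-s_j$, and by~\eqref{eq:WV} the right side converges uniformly to $b_\kappa$. By Proposition~\ref{prop:reg} a subsequence converges in $C^1_\loc$. Definition~\ref{defn:almost} passes to such limits, so the limit satisfies the hypotheses of Proposition~\ref{prop:rigid}. Hence $\kappa=1$.

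It follows that $\theta'\equiv1$, so $m(r)/r$ is constant. Letting $r\to0$ shows that the constant is $\lambda(0)$. The same argument applies at any centre $x_0$, so
$$\max_{|x-x_0|\leq r}|u(x)-u(x_0)|=\lambda(x_0)\,r\qquad\text{for all }x_0\text{ and }r.$$
Dividing by $r$ and letting $r\to\infty$, we see that $\lambda(x_0)$ is independent of $x_0$. The components of $u$ are then harmonic with bounded gradient, and hence affine.
\end{proof}

\section{The critical set and the singular set}

In this section we return to arbitrary Riemannian manifolds and prove the main results.

\subsection{The Harnack inequality and the absence of critical points}

\begin{thm}[Harnack Inequality]\label{thm:Harnack}
Let $k\geq2$ and $p\neq2$. Fix $\Lambda$ and compact sets $K\subseteq M$ and $N\subsetneq L$. There is a constant $C$ such that every almost $p$-harmonic morphism $u\colon M\to L$ with bound $\Lambda$ and values in $N$ satisfies
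$$\max_K|du|\leq C\min_K|du|.$$
In particular, for $k\geq3$ this holds for the weak Smith submersions of a fixed calibration with values in $N$.
\end{thm}
\begin{proof}
Enlarging $K$, we may assume that it is connected. For such a map $u$ and $\eps\in(0,1]$, the function $\ell=\log(\lambda+\eps)$ is continuous by Proposition~\ref{prop:reg}. Define
$$\varrho(x)=\min\Big\{1,\ \inf\{\dist(x,x'):|\ell(x')-\ell(x)|\geq1\}\Big\}.$$
On each compact set $\varrho$ has a positive lower bound. It suffices to show that on $K$ there is one, say $r_0$, that is independent of $u$ and $\eps$. Indeed, any two points of $K$ are joined by a chain in $K$ of at most $J=J(K,r_0)$ steps of length less than $r_0$. So $\max_K(\lambda+\eps)\leq e^J\min_K(\lambda+\eps)$, and we let $\eps\to0$.

Suppose instead that there are $u_j$, $\eps_j$, and $z_j\in K$ with $\varrho_j(z_j)\to0$. Put $R_j=\varrho_j(z_j)^{-1/2}$. Starting from $x=z_j$, replace $x$ by a point $x'$ with $\dist(x,x')\leq R_j\varrho_j(x)$ and $\varrho_j(x')<\frac12\varrho_j(x)$, as long as there is one. The total distance moved is at most $2R_j\varrho_j(z_j)\to0$. So for large $j$ we stay in a fixed compact neighbourhood of $K$, and the process stops at a point $x_j$. With $r_j=\varrho_j(x_j)$, we have
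$$R_j\to\infty,\qquad R_jr_j\to0,\qquad\varrho_j\geq\tfrac12r_j\ \text{ on }B_{R_jr_j}(x_j).$$
Subdividing radial geodesics into pieces shorter than $\frac12r_j$ gives
\begin{equation}\label{eq:ell}
|\ell_j(x)-\ell_j(x_j)|\leq1+2\dist(x,x_j)/r_j\quad\text{on }B_{R_jr_j}(x_j).
\end{equation}
Also, there is a point $x_j'$ at distance $r_j$ from $x_j$ with $|\ell_j(x_j')-\ell_j(x_j)|=1$.

Let $a_j=\lambda_j(x_j)+\eps_j$. These numbers are bounded by Proposition~\ref{prop:reg}, so $a_jr_j\to0$. Give $M$ the metric $r_j^{-2}h$ and $L$ the metric $(a_jr_j)^{-2}g$, and let $U_j$ be the map $u_j$ in normal coordinates for these metrics at $x_j$ and $u_j(x_j)$. Both metrics converge smoothly on compact sets to Euclidean ones. The map $U_j$ is an almost $p$-harmonic morphism with bound $r_j\Lambda$, it fixes the origin, and by~\eqref{eq:ell} its dilation $\lambda_j/a_j$ is at most $e^{1+2|z|}$ at the point $z$.

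Thus on each ball of $\R^n$ the $U_j$ are defined and uniformly Lipschitz for large $j$. By~\eqref{eq:scalar} and Theorem~\ref{thm:DT}, their components are locally uniformly bounded in $C^{1,\gamma}$. A subsequence converges in $C^1_\loc$ to a map $U\colon\R^n\to\R^k$, and passing to the limit in~\eqref{eq:weak} shows that $U$ is a $p$-harmonic morphism.

We may assume that $\eps_j/a_j\to\hat\eps\in[0,1]$ and that the coordinates of $x_j'$ converge to a unit vector $z'$. The dilation $\hat\lambda$ of $U$ then satisfies
$$\hat\lambda(0)+\hat\eps=1,\qquad\hat\lambda(z')+\hat\eps=e^{\pm1}.$$
So $\hat\lambda$ is not constant, which contradicts Theorem~\ref{thm:Liouville}.
\end{proof}

\begin{defn}
A map $u\colon M\to L$ is \textbf{locally confined} if every point of $M$ has a neighbourhood on which $u$ takes values almost everywhere in a compact set $N\subsetneq L$.
\end{defn}

Every continuous map is locally confined.

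\begin{thm}[Main Theorem]\label{thm:main}
Let $k\geq3$, let $\alpha\in\Omega^{n-k}(M)$ be any calibration, and let $u\colon M^n\to L^k$ be a weak Smith submersion that is continuous, or merely locally confined. Then $u$ is smooth. If $u$ is nonconstant, then $du$ has rank $k$ at every point, and every nonempty fibre is a smooth properly embedded $\alpha$-calibrated submanifold.

Likewise, for $k\geq2$ and $p\neq2$, a locally confined $p$-harmonic morphism is constant or a smooth submersion.
\end{thm}
\begin{proof}
By Propositions~\ref{prop:Smith} and~\ref{prop:reg}, $u$ is $C^1$. Theorem~\ref{thm:Harnack}, applied on small balls, shows that the closed set $\{du=0\}$ is open. So $u$ is constant or $M^0=M$. In the second case $u$ is smooth by Proposition~\ref{prop:reg}, and has rank $k$ by horizontal conformality. The fibres of a Smith submersion are then calibrated by~\cite[Theorem 4.9]{IK}.
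\end{proof}

\begin{rmk}\label{rmk:two}
The case $k=2$ is covered by linear theory. A locally confined weak Smith submersion is smooth by Proposition~\ref{prop:reg}, and the section $T$ in~\eqref{eq:T} is linear in $du$. So $(d^\nabla+(d^\nabla)^*+E)\,du=0$ for a smooth endomorphism $E$ of $\Lambda^\bullet T^*M\otimes u^*TL$. By B\"ar's theorem on nodal sets of Dirac operators~\cite{Baer}, the critical set of a nonconstant solution has Hausdorff dimension at most $n-2$.
\end{rmk}

\subsection{Discontinuous solutions}

We now drop the assumption that $u$ is locally confined. A point in the support of a current is \emph{regular} if the support is an embedded submanifold near it, and is \emph{singular} otherwise.

\begin{thm}[Spolaor~\cite{Sp}]\label{thm:Sp}
Let $C$ be a locally integral cycle of dimension $q\geq2$ in a smooth Riemannian manifold. Suppose that almost all of its oriented tangent planes are calibrated by one smooth calibration, not necessarily closed. Then its singular set has Hausdorff dimension at most $q-2$.
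\end{thm}

The idea of applying this to the sum of two level sets is taken from Caniato~\cite{Ca}. Step 3 below takes the place of the small energy regularity theorem used there.

\begin{thm}\label{thm:partial}
Let $L^k$ be compact, and let $u\colon M^n\to L^k$ be a weak Smith submersion with $d(u^*\vol_L)=0$ as a distribution. Then $u$ is smooth outside a closed set $\cS$ of Hausdorff dimension at most $n-k-2$, which is empty if $n\leq k+1$. If $k\geq3$ and $u$ is nonconstant, then $u$ is a submersion on $M\setminus\cS$.
\end{thm}
\begin{proof}
We may assume $n\geq k+2$. Otherwise pass to $M\times\R^2$ with the calibration $\alpha\wedge ds\wedge dt$. The set where the extended map is not smooth is $\R^2$-invariant and of dimension at most $1$, so it is empty.

\emph{Step 1: the level sets are cycles.} By Lusin approximation of Sobolev maps, $\{du\neq0\}$ is, up to a null set, a countable disjoint union of compact sets $K_i$, on each of which~\eqref{eq:Smith} holds and $u$ and $du$ agree with a $C^1$ map and its differential. The sets $W_y=\bigcup_i(K_i\cap u^{-1}\{y\})$ are pairwise disjoint and countably $(n-k)$-rectifiable, with calibrated tangent planes $\ker du$. By the coarea formula, for almost every $y$ integration over $W_y$ is a current $C_y$ of locally finite mass, and
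\begin{equation}\label{eq:coarea}
\int_M\beta\wedge u^*(\phi\,\vol_L)=\int_L\phi(y)\,C_y(\beta)\,\vol_L
\end{equation}
for smooth $\phi$ and compactly supported smooth $(n-k)$-forms $\beta$. Here $y\mapsto C_y(\beta)$ is integrable. Now $\phi\,\vol_L$ is a constant multiple of $\vol_L$ plus an exact form, and $u^*$ commutes with $d$ on $(k-1)$-forms. So $u^*(\phi\,\vol_L)$ is closed. Taking $\beta=d\beta'$ in~\eqref{eq:coarea}, with $\beta'$ in a countable dense family, gives $\partial C_y=0$ for almost every $y$.

\emph{Step 2: the set $\cS$.} Let $\cS$ be the closed set of points $x$ such that, for each neighbourhood $B$ of $x$, we have $\mathcal H^{n-k}(W_y\cap B)>0$ for almost every $y$. Using a countable base, we see that $\cS\subseteq\spt C_y$ for almost every $y$. Choose two such values $y\neq y'$ for which $C_y$ and $C_{y'}$ are cycles. The support of $C_y+C_{y'}$ is the union of the two supports. Near a regular point of the sum, the constancy theorem shows that $C_y$ and $C_{y'}$ are constant multiples of one submanifold. Since $W_y\cap W_{y'}=\varnothing$, one of the multiples is zero, so the point is not in $\cS$. By Theorem~\ref{thm:Sp}, $\dim\cS\leq n-k-2$.

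\emph{Step 3: $u$ is locally confined on $M\setminus\cS$.} Let $x\notin\cS$. There are a ball $B\ni x$ and a set $E\subseteq L$ of positive measure such that $C_y=0$ in $B$ for $y\in E$. Choose a nonzero $\psi\in L^\infty(L)$ of mean zero that vanishes outside $E$, and solve $\Delta_kf=\psi$ on $L$ by minimization. The function $f$ is nonconstant. It is bounded by Moser iteration, and so is $C^1$ by Theorem~\ref{thm:DT}.

The vector field $X=|\nabla f|^{k-2}\nabla f$ is continuous, with $\Div X=\psi$. The heat flow on $1$-forms gives smooth $X_j\to X$ uniformly, with $\Div X_j\to\psi$ boundedly and almost everywhere. For $\eta\in C_c^\infty(B)$, equations~\eqref{eq:Smith} and~\eqref{eq:coarea} give
$$\int_M\eta\,\lambda^k(\Div X_j)\circ u\ \vol_M=\int_L(\Div X_j)\,C_y(\eta\alpha)\,\vol_L\longrightarrow\int_L\psi\,C_y(\eta\alpha)\,\vol_L=0.$$
Passing to the limit in~\eqref{eq:weak}, we find that $w=f\circ u$ satisfies $|\Delta_kw|=|g(T,X)|\leq\Lambda|\nabla w|^{k-1}$ in $B$. So $w$ is continuous by Theorem~\ref{thm:DT}. For any $\delta>0$, near $x$ the map $u$ therefore takes values in $\{|f-w(x)|\leq\delta\}$. For small $\delta$ this is a compact proper subset of $L$.

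Finally, $M\setminus\cS$ is connected by the dimension bound. Theorem~\ref{thm:main}, or Proposition~\ref{prop:reg} if $k=2$, completes the proof.
\end{proof}

\section{Discussion}

In this section we test the hypotheses on examples, apply the main theorem to compact manifolds, and list what remains open.

\subsection{Examples showing sharpness}

\begin{ex}
The restrictions on $k$ and $p$ are needed. For $k=1$ and $\alpha=dx_1\wedge\dots\wedge dx_{n-1}$, any smooth nondecreasing function of $x_n$ solves~\eqref{eq:Smith}, so the critical set can have interior. For $k=2$, the map $z\mapsto z_1^2$ on $\C^m$ is a Smith submersion for $\alpha=\omega^{m-1}/(m-1)!$, and attains the bound in Remark~\ref{rmk:two}. The Hopf polynomial $(z,w)\mapsto(|z|^2-|w|^2,2z\bar w)$ is a $2$-harmonic morphism $\R^4\to\R^3$ with a critical point. So horizontal conformality alone is not enough, even when $k\geq3$.
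\end{ex}

\begin{ex}
The Harnack inequality fails for $N=L$. Let $\Pi\colon\R^k\to S^k$ be orientation-preserving inverse stereographic projection. The maps $u_j(t,x)=\Pi(jx)$ on $\R^{n-k}\times\R^k$ are Smith submersions for $\alpha=dt_1\wedge\dots\wedge dt_{n-k}$, with dilation $2j/(1+j^2|x|^2)$.
\end{ex}

\begin{ex}\label{ex:Hopf}
Let $k=2m$ and $n\geq k+2$. Define $u\colon\R^{n-k-2}\times\C^{m+1}\to\C\mathbb P^m$ by $u(t,z)=[z]$ for $z\neq0$. It is horizontally conformal with dilation $1/|z|$, and its fibres are calibrated by $dt_1\wedge\dots\wedge dt_{n-k-2}\wedge\omega$. So $u$ is a weak Smith submersion. Cutting off at distance $\eps$ from $\{z=0\}$ produces an error $O(\eps)$, which shows that $d(u^*\vol_L)=0$. The discontinuities form a plane of dimension $n-k-2$. Thus Theorem~\ref{thm:main} needs its hypothesis on the image, and Theorem~\ref{thm:partial} is sharp for even $k$.
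\end{ex}

\subsection{Calibrated fibrations of compact manifolds}

It is suggested in~\cite[Section 5.3]{IK} that Smith submersions may be relevant to the singular fibrations of Strominger--Yau--Zaslow and Gukov--Yau--Zaslow. The main theorem shows that the equation leaves no room for singular fibres.

\begin{cor}\label{cor:bundle}
Let $M$ be compact, let $k\geq3$, and let $u\colon M\to L^k$ be a nonconstant continuous weak Smith submersion. Then $L$ is compact and $u$ is a smooth fibre bundle. If moreover $d\alpha=0$ and $\pi_1(M)$ is finite, then the fibres have $b_1=0$.
\end{cor}
\begin{proof}
The first statement follows from Theorem~\ref{thm:main} and Ehresmann's theorem. For the second, lift $u$ to the universal covers. This gives a bundle $\widetilde M\to\widetilde L$ of compact manifolds with connected fibre $F$, and $F$ finitely covers each component of each fibre of $u$. In the real Serre spectral sequence, $d_2\colon H^1(F)\to H^2(\widetilde L)$ is injective because $H^1(\widetilde M)=0$. The nonzero top class $a=[\alpha|_F]$ extends to $\widetilde M$, so $d_2a=0$. For $\xi\in H^1(F)$ we have $\xi a=0$, and so $0=d_2(\xi a)=(d_2\xi)\otimes a$. Hence $\xi=0$.
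\end{proof}

\begin{cor}\label{cor:holonomy}
Let $M$ be compact and let $(L,g)$ be arbitrary. Every continuous weak Smith submersion $M\to L$ is constant in each of the following cases:
\begin{enumerate}[(i)]\setlength\itemsep{-1mm}
\item the holonomy is $\mathrm{SU}(m)$ with $m\geq3$, and $\alpha$ is a special Lagrangian calibration;
\item the holonomy is $\G$, and $\alpha$ is the coassociative calibration;
\item the holonomy is $\mathrm{Spin}(7)$, and $\alpha$ is the Cayley calibration;
\item the holonomy is $\G$, $\alpha$ is the associative calibration, and $b_3(M)>1$.
\end{enumerate}
\end{cor}
\begin{proof}
In each case $k\geq3$ and $\pi_1(M)$ is finite, so Corollary~\ref{cor:bundle} applies to a nonconstant solution. In (i), McLean's theorem~\cite{Mc} says that a compact special Lagrangian with $b_1=0$ is rigid, whereas the fibres move. In (ii) and (iii), calibrated fibrations without singular fibres do not exist, by Baraglia~\cite{Ba} and by the recent preprint of Lin--Majewski--Rzemieniecki~\cite[Theorem A]{LMR}, respectively. In (iv), the fibre $F$ above is a rational homology $3$-sphere whose top class extends. The Leray--Hirsch theorem gives $b_3(M)\leq b_3(\widetilde M)=1+b_3(\widetilde L)=1$, since $\widetilde L$ is a closed simply connected $4$-manifold.
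\end{proof}

These statements concern only fibrations that solve~\eqref{eq:Smith}. They do not obstruct calibrated fibrations that fail to be horizontally conformal.

\subsection{Open questions}

\textbf{The conservation law.} Is the hypothesis $d(u^*\vol_L)=0$ in Theorem~\ref{thm:partial} automatic? Caniato~\cite{Ca} proves the analogous statement for pseudoholomorphic maps from real-analytic almost complex manifolds to projective space.

\textbf{Odd-dimensional bases.} Example~\ref{ex:Hopf} requires $k$ to be even. We do not know whether the set $\cS$ can be nonempty when $k$ is odd, and in particular when $k=3$.

\textbf{Associative fibres.} Our argument does not exclude a smooth associative Smith submersion on a compact manifold with holonomy $\G$ and $b_3=1$. Can this last case of Corollary~\ref{cor:holonomy} be ruled out?

\end{document}
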